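\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\epsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Finite type isometric immersions]{Finite type isometric immersions of
space forms without R-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Surfaces of constant curvature in a three dimensional space form are among the
oldest examples of integrable geometry. Their higher dimensional relatives are
the isometric immersions with flat normal bundle of one space form into
another, studied among others by Moore \cite{Moo} and by Tenenblat and Terng
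\cite{TenTer}. Ferus and Pedit \cite{FerPed} obtained large families of such
immersions, those of \emph{finite type}, from ordinary differential equations.
They wrote down a system of Lax equations on a finite dimensional space of
Laurent polynomials in a parameter $\lambda$. Their main result
\cite[Theorem 4.1]{FerPed} says that the system is compatible and that each
solution carries a family of flat connections whose frames yield the
immersions. In this note we give a short direct proof of that theorem.

Commuting Lax flows usually come from the Adler--Kostant--Symes (AKS) or
R-matrix theorem \cite{AdlMoe,BurPed}, which starts from a splitting of a loop
algebra into two subalgebras. The proof in \cite{FerPed} extends this theory to
decompositions with three summands, computes the obstruction to commutativity
that then appears, constructs a suitable decomposition and checks that the
obstruction vanishes. Later Terng \cite[\S3]{Ter}, working on the generalized
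sine-Gordon equation, found that loop algebras of this kind do split into two
subalgebras if one of them is normalized at $\lambda=1$. The shortest route to
compatibility that we can extract from the literature is to establish her
splitting, match its projection with the one in \cite{FerPed}, and then go
through the AKS computation, as presented for instance in \cite[\S3]{BraAKS}. A
different construction of the immersions, due to Brander and Dorfmeister
\cite{BraDor}, rests on factorization theorems for Banach loop groups.

Our proof uses no decomposition of the loop algebra, no ad-equivariant vector
fields and no AKS theorem. The Lax equation says that a certain connection
commutes with the Lax matrix. Subtracting powers of that matrix therefore
leaves the curvature unchanged, and this shows that the curvature does not
depend on $\lambda$. The ambient vector space is the sum of a position, a
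tangent and a normal part. By inspection the curvature annihilates these parts
at $\lambda=i$, $\lambda=0$ and $\lambda=1$ respectively, so it is zero.

Several ingredients have precedents. Reading a Lax equation as a commutation
relation between operators is classical, and the identity \eqref{eq:omega}
below is a form of the one behind the AKS theorem. Krichever
\cite[Theorem 2.1]{Kri} proves that Lax flows commute by showing that the
curvature is regular and evaluating it at a point where the connection is
normalized to vanish. In the present problem there is no such point in general,
and our observation is that three points can share its role. The conditions we
use at $\lambda=0$ and $\lambda=1$ correspond to the normalizations in Terng's
splitting. The geometric meaning of $\lambda=1$ and $\lambda=i$ is discussed by
Brander \cite[\S3]{BraCF}.

The maps produced by the flows can be degenerate: the zero initial condition
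gives a constant map. The necessary rank condition is imposed in
\cite[Lemma 2.3 and Corollary 3.2]{FerPed} and left implicit in the statement
of the theorem there. We make it explicit and show that it holds for generic
initial conditions.

We first recall how a family of flat connections gives immersions of constant
curvature, then write down the Lax equations, and finally integrate them. The
set-up is that of \cite{FerPed}, but none of the results of that paper is used.
We rely only on the local theory of ODE, including the Frobenius theorem, and
on Cartan's structure equations.

\section{Flat connections and the associated family}

Fix $\e=\pm1$ and integers $1\le m\le n$. Give $\R^{n+1}$, with basis
$e_0,\dots,e_n$, the inner product $\diag(\e,1,\dots,1)$. Let
$\mathbf{SO}_\e(n+1)$ be the identity component of its orthogonal group and
$\g$ the Lie algebra. The orbit $S$ of $e_0$ is the sphere $S^n$ for $\e=1$ and
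hyperbolic space $H^n$ for $\e=-1$. Matrices are written in blocks according to
\[
\C^{n+1}=L\oplus T\oplus N,
\]
where $L$ is spanned by $e_0$, $T$ by $e_1,\dots,e_m$, and $N$ by
$e_{m+1},\dots,e_n$. We also fix one of the sets
\[
C=\R^*,\qquad C=i\R^*,\qquad C=S^1 .
\]
Let $U\subset\R^m$ be a ball about $0$, and consider a family of
$\g^\C$-valued $1$-forms on $U$,
\begin{equation}\label{eq:shape}
\widetilde A^\lambda=
\begin{pmatrix}
0&-\e(\lambda+\lambda^{-1})\theta^t&0\\
(\lambda+\lambda^{-1})\theta&\omega&(\lambda-\lambda^{-1})\beta\\
0&-(\lambda-\lambda^{-1})\beta^t&0
\end{pmatrix},
\end{equation}
with $\theta$, $\beta$ and $\omega=-\omega^t$ independent of $\lambda$.

\begin{lem}\label{lem:geometry}
Suppose that $\widetilde A^\lambda$ is real for $\lambda\in C$ and that
$\rd\widetilde A^\lambda+\widetilde A^\lambda\wedge\widetilde A^\lambda=0$ for
all $\lambda\in\C^*$. For $\lambda\in C\setminus\{\pm i\}$ let
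$F^\lambda:U\to\mathbf{SO}_\e(n+1)$ solve
$(F^\lambda)^{-1}\rd F^\lambda=\widetilde A^\lambda$, $F^\lambda(0)=1$. Then
$f^\lambda=F^\lambda e_0:U\to S$ is an immersion exactly where
$\theta^1\wedge\dots\wedge\theta^m\ne0$. There it has flat normal bundle, and
the induced metric has constant curvature
\[
c^\lambda=\frac{4\e}{(\lambda+\lambda^{-1})^2}\,.
\]
\end{lem}

\begin{proof}
Put $\vartheta=(\lambda+\lambda^{-1})\theta$, which is real. The first column
of \eqref{eq:shape} gives
$\rd f^\lambda=\sum_{j=1}^m\vartheta^jF^\lambda e_j$. So $f^\lambda$ is an
immersion exactly where $\vartheta$ is a coframe, and this coframe is
orthonormal for the induced metric. The remaining columns
$F^\lambda e_{m+1},\dots,F^\lambda e_n$ are normal, and they are parallel in
the normal bundle because the last diagonal block of \eqref{eq:shape} is zero.
At $\lambda=1$ the form $\beta$ drops out, and flatness reads
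\[
\rd\theta+\omega\wedge\theta=0,\qquad
\rd\omega+\omega\wedge\omega=4\e\,\theta\wedge\theta^t .
\]
Hence $\rd\vartheta+\omega\wedge\vartheta=0$ and
$\rd\omega+\omega\wedge\omega=c^\lambda\vartheta\wedge\vartheta^t$. These are
the structure equations of a metric of constant curvature $c^\lambda$.
\end{proof}

\section{Lax equations on Laurent polynomials}

In block form, let
\[
P=\diag(-1,1,-1),\qquad Q=\diag(1,1,-1),\qquad \Pi=\diag(0,1,0).
\]
Denote by $\Lambda_d$ the real vector space of Laurent polynomials
$\xi=\sum_{|k|\le d}\lambda^k\xi_k$ with coefficients in $\g^\C$ which are real
for $\lambda\in C$ and satisfy
\begin{equation}\label{eq:sym}
\xi(-\lambda)=P\xi(\lambda)P,\qquad \xi(1/\lambda)=Q\xi(\lambda)Q .
\end{equation}
Reality on $\R^*$, $i\R^*$ or $S^1$ means that $\overline{\xi_k}$ equals
$\xi_k$, $(-1)^k\xi_k$ or $\xi_{-k}$. Given \eqref{eq:sym}, the three cases
thus take the common form
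\begin{equation}\label{eq:real}
\overline{\xi_k}=R\,\xi_kR\quad\text{for all }k,\qquad
\text{with $R=1$, $P$ or $Q$ respectively.}
\end{equation}

From now on $d\in\N$ is odd. For $\xi\in\Lambda_d$ and $\ell\in\N$ expand
\[
V_\ell=\lambda^{d(2\ell-1)-1}\xi^{2\ell-1}
=\lambda^{-1}X_\ell+Y_\ell+O(\lambda),\qquad X_\ell=\xi_{-d}^{\,2\ell-1},
\]
and set
\begin{equation}\label{eq:A}
A_\ell=\lambda^{-1}X_\ell+\Pi Y_\ell\Pi+\lambda\,QX_\ell Q,
\qquad B_\ell=A_\ell-V_\ell .
\end{equation}
All of these are polynomial functions of $\xi$, and $B_\ell$ contains no
negative powers of $\lambda$. The matrix $A_\ell$ is the one denoted by
$\pi_{\mathcal P}V_\ell(\xi)$ in \cite{FerPed}; formula \eqref{eq:A} appears
there in the proof of Lemma 4.3(ii). We take it as the definition.

\begin{lem}\label{lem:lax}
For every $\xi\in\Lambda_d$ the following hold.

\textup{(i)} $A_\ell$ lies in $\Lambda_1$ and has the block form
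\eqref{eq:shape}, with $X_\ell e_0\in T$ in place of $\theta$.

\textup{(ii)} $A_\ell|_{\lambda=i}$ annihilates $L$, $B_\ell|_{\lambda=0}$
annihilates $T$, and $A_\ell|_{\lambda=1}$ annihilates $N$.

\textup{(iii)} $[\xi,A_\ell]\in\Lambda_d$.
\end{lem}

\begin{proof}
(i) Odd powers of a skew-adjoint matrix are skew-adjoint, and $d(2\ell-1)-1$ is
even. So $V_\ell$ has coefficients in $\g^\C$ and satisfies the first identity
in \eqref{eq:sym}. Consequently $X_\ell$ maps $T$ into $L\oplus N$ and
$L\oplus N$ into $T$, while $Y_\ell$ preserves $T$. Conjugation by $Q$ changes
the sign of the two blocks of $X_\ell$ linking $T$ with $N$ and fixes the
others. This gives the form \eqref{eq:shape}, and with it \eqref{eq:sym}. The
matrices $Z$ with $\overline Z=RZR$ form a real algebra containing $Q$, $\Pi$
and all $\xi_k$, so $A_\ell$ satisfies \eqref{eq:real}.

(ii) The statements about $A_\ell$ are read off from \eqref{eq:shape}. The
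matrix $B_\ell|_{\lambda=0}=\Pi Y_\ell\Pi-Y_\ell$ vanishes on $T$ since
$Y_\ell$ preserves $T$.

(iii) By (i) the commutator lies in $\Lambda_{d+1}$. It equals $[\xi,B_\ell]$,
so it has no term in $\lambda^{-d-1}$, and by \eqref{eq:sym} it has none in
$\lambda^{d+1}$.
\end{proof}

By (iii) there are polynomial vector fields $\partial_\ell$ on $\Lambda_d$
defined by
\begin{equation}\label{eq:field}
\partial_\ell\,\xi=[\xi,A_\ell].
\end{equation}
Here $\xi$ is viewed as the identity map of $\Lambda_d$, and vector fields act
on functions as derivations.

\section{Integration of the Lax equations}

The next lemma is the core of the proof.

\begin{lem}\label{lem:key}
For all $j,k\in\N$ we have, on $\Lambda_d$,
\[
\partial_jA_k-\partial_kA_j+[A_j,A_k]=0
\qquad\text{and}\qquad[\partial_j,\partial_k]=0 .
\]
\end{lem}

\begin{proof}
Let $\partial_\ell$ act by differentiation, and $\xi,V_\ell,A_\ell,B_\ell$ by
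multiplication, on Laurent polynomials in $\lambda$ whose coefficients are
smooth maps $\Lambda_d\to\C^{n+1}$. Equation \eqref{eq:field} says that
$D_\ell=\partial_\ell+A_\ell$ commutes with $\xi$. So $D_j$ and $D_k$ commute
with $V_j$ and $V_k$, which also commute with each other. Therefore
$[D_j,D_k]=[D_j-V_j,D_k-V_k]$. Subtracting $[\partial_j,\partial_k]$ from both
sides leaves
\begin{equation}\label{eq:omega}
\Omega:=\partial_jA_k-\partial_kA_j+[A_j,A_k]
=\partial_jB_k-\partial_kB_j+[B_j,B_k].
\end{equation}
The second expression contains no negative powers of $\lambda$, and the first
satisfies $\Omega(1/\lambda)=Q\Omega(\lambda)Q$. Thus $\Omega$ is independent
of $\lambda$.

A fixed vector annihilated by two matrix valued functions is also annihilated
by their derivatives and their commutator. We apply this to the first
expression at $\lambda=i$ and $\lambda=1$, and to the second at $\lambda=0$. By
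Lemma~\ref{lem:lax}(ii), $\Omega$ annihilates $L$, $N$ and $T$. Hence
$\Omega=0$.

It follows that $[\partial_j,\partial_k]=[D_j,D_k]$, and this operator commutes
with $\xi$. In other words, the vector field $[\partial_j,\partial_k]$
annihilates the identity map of $\Lambda_d$, so it is zero.
\end{proof}

We can now prove the theorem of Ferus and Pedit, for both targets and all three
reality conditions. To express the rank condition, define a polynomial on
$\Lambda_d$ by
\[
\Delta(\xi)=\det\bigl(\xi_{-d}\,e_0,\ \xi_{-d}^{\,3}\,e_0,\ \dots,\
\xi_{-d}^{\,2m-1}e_0\bigr),
\]
the columns being vectors in $T=\C^m$.

\begin{thm}\label{thm:main}
Let $d\in\N$ be odd, and let $m$ be $[\frac{n+1}{2}]$ or any smaller positive
integer.

\textup{(i)} For every $\xi^\circ\in\Lambda_d$ the system
\begin{equation}\label{eq:system}
\rd\xi=\Bigl[\xi,\sum_{\ell=1}^mA_\ell(\xi)\,\rd x^\ell\Bigr],\qquad
\xi(0)=\xi^\circ,
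\end{equation}
has a unique solution $\xi:U\to\Lambda_d$ on a sufficiently small ball
$U\subset\R^m$ about $0$. This solution is real analytic.

\textup{(ii)} For any solution, the form
$\widetilde A=\sum_{\ell=1}^mA_\ell(\xi)\,\rd x^\ell$ is $\Lambda_1$-valued and
satisfies $\rd\widetilde A+\widetilde A\wedge\widetilde A=0$. For
$\lambda\in C\setminus\{\pm i\}$, integrate
$(F^\lambda)^{-1}\rd F^\lambda=\widetilde A^\lambda$, $F^\lambda(0)=1$, to
$F^\lambda:U\to\mathbf{SO}_\e(n+1)$. Then
\[
f^\lambda=F^\lambda e_0:U\to S=S^n\text{ or }H^n
\]
has rank $m$ exactly where $\Delta(\xi)\ne0$. There it is an isometric
immersion, with flat normal bundle, of a metric of constant curvature
$c^\lambda=4\e/(\lambda+\lambda^{-1})^2$.

\textup{(iii)} $\Delta$ is not the zero polynomial. Thus, for $\xi^\circ$ in an
open dense subset of $\Lambda_d$, all these maps $f^\lambda$ are immersions
near $0$.
\end{thm}

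\begin{proof}
(i) The local flows $\phi_\ell^s$ of the polynomial vector fields
$\partial_\ell$ are real analytic, and they commute by Lemma~\ref{lem:key}. So
$\xi(x)=\phi_1^{x^1}\circ\dots\circ\phi_m^{x^m}(\xi^\circ)$ solves
\eqref{eq:system}. Uniqueness holds because \eqref{eq:system} restricts to an
ODE on each ray from $0$.

(ii) Along a solution, $\partial/\partial x^j$ acts on functions of $\xi$ as
$\partial_j$. The coefficient of $\rd x^j\wedge\rd x^k$, $j<k$, in
$\rd\widetilde A+\widetilde A\wedge\widetilde A$ is therefore
$\partial_jA_k-\partial_kA_j+[A_j,A_k]$, which vanishes by Lemma~\ref{lem:key}.
By Lemma~\ref{lem:lax}(i), $\widetilde A$ is $\Lambda_1$-valued and of the form
\eqref{eq:shape} with $\theta=\sum_\ell X_\ell e_0\,\rd x^\ell$. Hence
$\theta^1\wedge\dots\wedge\theta^m=\Delta(\xi)\,\rd x^1\wedge\dots\wedge\rd
x^m$, and Lemma~\ref{lem:geometry} gives the rest.

(iii) Since $n\ge2m-1$, we can form the chain
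\[
e_0,\ e_1,\ e_{m+1},\ e_2,\ e_{m+2},\ \dots,\ e_{2m-1},\ e_m ,
\]
which alternates between $L\oplus N$ and $T$. Choose $X\in\g^\C$ whose nonzero
entries are exactly those linking neighbours in the chain, taking each of them
real or imaginary so that $\overline X=RXR$. Then $PXP=-X$, so
$\xi=\lambda^{-d}X+\lambda^dQXQ$ lies in $\Lambda_d$. The vector
$X^{2\ell-1}e_0$ is a nonzero multiple of $e_\ell$ plus a combination of
$e_1,\dots,e_{\ell-1}$. Hence $\Delta(\xi)\ne0$.
\end{proof}

\begin{rem}
(i) For $S=S^n$ the curvature $c^\lambda$ ranges over $(0,1]$, $(-\infty,0)$
and $[1,\infty)$ when $C$ is $\R^*$, $i\R^*$ and $S^1$ respectively. For
$S=H^n$ the signs are reversed. The values $\lambda=\pm i$ have to be excluded:
$c^\lambda$ is undefined there and $f^\lambda$ is constant.

(ii) The bound on $m$ is used only in part (iii) of the theorem, where it is
sharp. The columns of $\Delta$ lie in $\xi_{-d}(L\oplus N)$, which has
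dimension at most $n-m+1$, so $\Delta$ vanishes identically if $n<2m-1$.

(iii) The obstruction to commutativity in \cite[Lemmas 4.1 and 4.2]{FerPed}
takes values in the block belonging to $N$. In the proof of
Lemma~\ref{lem:key} it is disposed of by the evaluation at $\lambda=1$, where
the second fundamental form $(\lambda-\lambda^{-1})\beta$ vanishes.
\end{rem}

\end{document}
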